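# Long-distance charm loop in $B\to K^*\gamma$ at leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive light-cone sum rules for the long-distance charm-loop amplitude in $B\to K^*\gamma$. They contain its leading power in $\Lambda/m_b$ for both photon helicities, at lowest order in $\alpha_s$ and without expanding in $1/m_c$. The amplitude has two parts. A gluon absorbed from the $B$ meson produces only left-handed photons. Its leading term has collinear twist five or six, and is therefore missing from the current reference calculation, which stops at twist four. A gluon emitted into the $K^*$ contributes to both helicities with a large phase, and dominates numerically. Relative to the magnetic penguin amplitude, we find $[2.2\pm0.9+i(2.7\pm1.4)]\%$ for left-handed and $-[0.7\pm0.7+i(1.9\pm1.3)]\%$ for right-handed photons.

## 1. Introduction

The rate and photon polarization of $B\to K^*\gamma$ test the flavour structure of the standard model, provided the hadronic background is known. The relevant part of the effective Hamiltonian is

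$$
{\cal H}=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*\,(C_2O_2+C_7O_7+\dots),\tag{1}
$$

$$
O_2=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),\qquad 
O_7=\frac{em_b}{16\pi^2}\,\bar s_L\sigma_{\mu\nu}b_RF^{\mu\nu}.
$$

The charm loop generated by $O_2$ can radiate a real photon only together with a gluon. Hard gluons are treated by QCD factorization [1]. Our subject is the remainder, in which the gluon belongs to one of the mesons.

Khodjamirian, Rückl, Stoll and Wyler [2] replaced the loop by a local operator, which also governs the inclusive decay [3]. Their three-point sum rules gave a real correction of 2–5%. The same operator was later evaluated with $K^*$ distribution amplitudes (DAs) [4]. Muheim, Xie and Zwicky [5] reported that the $1/m_c$ expansion fails for collinear gluons and hides a large phase. They distinguished gluons attached to the initial and final meson, and quoted numbers for $B_s\to\phi\gamma$ from a calculation that, to our knowledge, was not published.

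A nonlocal operator was combined with $B$-meson DAs in [6], with a result of a few percent. The current reference calculation [7] includes all $B$-meson DAs up to twist four and is two orders of magnitude smaller. A study with light-meson DAs [8] found zero at twist three. It has also become clear that the soft gluon and the spectator lie on different light rays [9,10]. The corresponding soft function was introduced for $B\to\gamma\gamma$ by Qin, Shen, Wang and Wang [10]. For right-handed photons, Ref. [11] argued for an effect of order $\Lambda/m_b$, and Ref. [12] for a further suppression.

We go beyond these results in three respects. First, we derive the leading-power soft-gluon sum rule and show that the truncation in [7] removes its leading term. Second, we derive the collinear-gluon sum rule with the exact loop function. It does not vanish at twist three, and twist four enters at the same power. Third, we show that the two sum rules describe disjoint parts of one matrix element, so that they add. The formulae also cover transverse photons of small virtuality.

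We rely on the usual quark–hadron duality. Our power counting refers to lowest order in $\alpha_s$ and is not an all-order factorization proof.

Sect. 2 reduces the loop to a single operator. The two sum rules are derived in Sects. 3 and 4 and evaluated in Sect. 5.

## 2. The charm loop to all orders in $1/m_c$

Let $p,\varepsilon$ be the momentum and polarization of the photon, and $q,\eta$ those of the $K^*$, whose mass is $m$. We set $m_s=0$ and write $\hat a=\gamma_\mu a^\mu$ and $F\cdot G=F^{\mu\nu}G_{\mu\nu}$. Our conventions are

$$
D_\mu=\partial_\mu+ieQA_\mu-igA_\mu^aT^a,\qquad \epsilon_{0123}=1,\qquad \tilde G_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\alpha\beta}G^{\alpha\beta},
$$

with $g$ absorbed into $G=G^aT^a$. Then $C_7<0$. An outgoing photon of helicity $\lambda=\pm1$ satisfies

$$
\tilde F=-i\lambda F,\qquad \sigma\cdot F\,\gamma_5=-\lambda\,\sigma\cdot F.\tag{2}
$$

By a Fierz transformation and Furry's theorem, the part of $O_2$ that couples to one photon and one gluon is

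$$
O_2\to-(\bar s_L\gamma_\mu T^ab_L)\,j_5^{a\mu},\qquad j_5^{a\mu}=\bar c\gamma^\mu\gamma_5T^ac.\tag{3}
$$

Let $k$ be the outgoing gluon momentum and $t=(p+k)^2$. For $p^2=k^2=0$, the Landau–Yang theorem removes the spin-one part of the triangle. Hence $j_5^{a\mu}=D^\mu\chi^a$, and $\chi^a$ follows from the divergence of the current.

To compute the divergence, use $(i\hat D)^2=(iD)^2+\frac12\sigma\cdot{\cal G}$ with ${\cal G}=G-eQ_cF$. The trace of the propagator with $\gamma_5$ requires two insertions of $\sigma\cdot{\cal G}$, and ${\rm tr}[\gamma_5(\sigma\cdot{\cal G})^2]=-8i\,{\cal G}\cdot\tilde{\cal G}$. The remaining integral is a scalar triangle:

$$
2im_c\langle\bar c\gamma_5T^ac\rangle=\frac{eQ_c}{8\pi^2}\,\tilde F\cdot G^a\int_0^1\!d\xi\int_0^{1-\xi}\!d\zeta\,\frac{2m_c^2}{m_c^2-\xi\zeta t-i0}.\tag{4}
$$

The anomaly subtracts the value of (4) at $m_c\to\infty$. Equating the difference to $-t\chi^a$ gives

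$$
\chi^a=-\frac{eQ_c}{96\pi^2m_c^2}\,K(t)\,\tilde F\cdot G^a,\tag{5}
$$

with the familiar loop function [3,13]

$$
K(t)=24m_c^2\int\frac{d\xi\,d\zeta\;\xi\zeta}{m_c^2-\xi\zeta t-i0}
=\frac{3}{\tau^2}\left(\arcsin^2\!\sqrt\tau-\tau\right),\qquad \tau=\frac{t+i0}{4m_c^2}.\tag{6}
$$

We insert (5) into (3) and integrate by parts, using $D^\mu(\bar s_L\gamma_\mu T^ab_L)=-im_b\bar s_LT^ab_R$. With (2) and $Q_c=2/3$,

$$
C_7O_7+C_2O_2\;\to\;\frac{em_b}{16\pi^2}\,\bar s_L\left[C_7\,\sigma\cdot F+\lambda\,\frac{C_2}{9m_c^2}\,K(2p\cdot k)\,F\cdot G\right]b_R.\tag{7}
$$

Here $k=-iD$ acts on $G$ only, which generates a Wilson line along $p$. The local approximation of [2,4] is $K=1$.

The inclusive decay checks the sign and normalization of (7). Put $G^{ij}=-\epsilon^{ijk}B^k$, $G^{0i}=-E^i$, $K=1$ and $\lambda=-1$. On a $b$ quark at rest, the bracket is proportional to

$$
\boldsymbol\varepsilon^*\cdot\left[C_7\boldsymbol\sigma+\frac{C_2}{18m_c^2}(\mathbf B-i\mathbf E)\right].
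$$

In the $B$ meson, $\langle\sigma^iB^j\rangle=-\lambda_2\delta^{ij}$ and $\langle\sigma^iE^j\rangle=0$, where $\lambda_2$ is the hyperfine parameter. Thus $\delta\Gamma/\Gamma=-C_2\lambda_2/(9C_7m_c^2)$. This is Voloshin's correction, with the sign established by Buchalla, Isidori and Rey [3].

Two classes of terms are omitted in (7). Those containing $D^\mu G_{\mu\nu}$ reduce to four-quark operators of order $\alpha_s$. Those with additional field strengths cost $\Lambda^2/m_c^2$ or $m_b\Lambda^3/m_c^4$ for soft gluons, and $\Lambda/m_b$ for collinear ones. With the counting $m_c^2\sim\Lambda m_b$, all three factors are of order $\Lambda/m_b$.

For $p^2\ne0$, Rosenberg's triangle [13], written in terms of field strengths, is

$$
j_5^{a\mu}=-\frac{eQ_c}{96\pi^2m_c^2}\left[K(t,p^2)\,\partial^\mu(\tilde F\cdot G^a)+2K(p^2,t)\,\tilde G^{a\mu\nu}\partial^\rho F_{\rho\nu}\right].\tag{8}
$$

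Here $K(t,p^2)$ is the integral in (6) with $m_c^2\to m_c^2-\xi(1-\xi-\zeta)p^2$ in the denominator. For transverse photons, the second term and the violation of (2) are of relative order $p^2/m_b^2$. To that accuracy, and well below charm threshold, our sum rules therefore hold for virtual photons after the replacement $K(t)\to K(t+p^2,p^2)$.

We express the long-distance amplitudes as

$$
r_L=\frac{\Delta C_7}{C_7},\qquad r_R=\frac{\Delta C_7'}{C_7},\qquad\text{and define}\quad {\cal C}=-\frac{C_2}{9C_7m_c^2}.\tag{9}
$$

The coefficient $C_7'$ multiplies $O_7$ with reversed chiralities.

The loop depends on the gluon momentum only through

$$
x=\frac{p\cdot k}{p\cdot q},\qquad t=x\Delta,\qquad \Delta=m_B^2-m^2.\tag{10}
$$

The matrix element of (7) is thus the integral of $K(x\Delta)$ against a gauge-invariant density in $x$. The moments of this density are form factors of local operators, which obey ordinary dispersion relations in either meson channel. We may therefore derive sum rules at fixed $x$ and insert the physical $K$ afterwards.

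At lowest order, $B$-meson DAs describe an incoming gluon, $x<0$, while $K^*$ DAs describe an outgoing one, $x>0$. These soft ($s$) and collinear ($c$) ranges do not overlap, so

$$
r_{L,R}=r^{s}_{L,R}+r^{c}_{L,R}.\tag{11}
$$

## 3. Sum rule for gluons absorbed from the $B$ meson

Write the $B$ velocity as $v=(n+\bar n)/2$, with $n^2=\bar n^2=0$ and $p=E\bar n$. Then $\bar n\cdot q=m_B$. Up to a common phase, $F^{\mu\nu}=\varepsilon^{*\mu}p^\nu-\varepsilon^{*\nu}p^\mu$. Following the method of [14], we consider

$$
\Pi_\pm=i\int d^4y\,e^{iqy}\langle0|T\{\bar d\,\Gamma_\pm s(y),\ \bar s\,\Gamma P_Rb(0)\}|\bar B\rangle,\qquad \Gamma_+=\hat\eta^*,\quad\Gamma_-=\hat{\bar n}\hat\eta^*.\tag{12}
$$

The $K^*$ is interpolated by either the vector or the tensor current, and $\Gamma$ is $\sigma\cdot F$ or $KF\cdot G$.

For spectator momentum $l$ with $n\cdot l=\omega_1$, the leading-power $s$ propagator is

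$$
\frac{i\,m_B\,\hat n/2}{q^2-m_B\omega_1}.\tag{13}
$$

As in the form-factor sum rules [14], its other components and its coupling to soft gluons give corrections of order $\Lambda/m_b$. This assumes the standard end-point behaviour of the DAs.

The Dirac matrix between the quark fields now contains $W_\pm=\Gamma_\pm\hat nP_R$. The $K^*$ has the same helicity as the photon. Applying (2) to the tensor $\eta^{*\mu}n^\nu-\eta^{*\nu}n^\mu$ gives $\hat\eta^*\hat nP_R=0$ for helicity $+1$. Hence

$$
r_R^{s}=0\tag{14}
$$

at leading power, whatever the shape of the $B$ wave function. This confirms the soft-gluon argument of [12].

For $\lambda=-1$, Eq. (13) places the spectator on the ray $n$, while (7) places the gluon on the ray $\bar n$. With Wilson lines understood, and $h_v$ the static $b$ field, we define

$$
\langle0|\bar d(z_1n)W_\pm\,\sigma\cdot F\,h_v(0)|\bar B\rangle={\cal N}_\pm\int d\omega_1\,e^{-i\omega_1z_1}\phi_\pm(\omega_1),\tag{15}
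$$

$$
\langle0|\bar d(z_1n)W_\pm\,F\cdot G(z_2\bar n)\,h_v(0)|\bar B\rangle={\cal N}_\pm\int d\omega_1d\omega_2\,e^{-i\omega_1z_1-i\omega_2z_2}\,\Phi_\pm(\omega_1,\omega_2).\tag{16}
$$

The $\phi_\pm$ are the usual two-particle DAs, normalized to one. The function $2\Phi_+$ is the soft function $\Phi_G$ of [10]. We take $\omega_{1,2}>0$; the tails at negative values generated by evolution [15] are of higher order in $\alpha_s$.

For both choices of $\Gamma$, the correlator is

$$
\Pi_\pm=\frac{m_B{\cal N}_\pm}{2}\int\frac{d\omega_1\,\rho(\omega_1)}{m_B\omega_1-q^2},
$$

with $\rho=\phi_\pm$ for $O_7$ and $\rho=\int d\omega_2\,K(-2E\omega_2)\Phi_\pm$ for the loop. We subtract the continuum above $s_K$, Borel transform with parameter $M_K^2$, and take the ratio. The decay constants cancel, and we obtain

$$
r_L^{s}={\cal C}\;
\frac{\displaystyle\int_0^{s_K/m_B}\!d\omega_1\,e^{-m_B\omega_1/M_K^2}\int_0^\infty\! d\omega_2\,K(-2E\omega_2)\,\Phi_\pm(\omega_1,\omega_2)}
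{\displaystyle\int_0^{s_K/m_B}\!d\omega_1\,e^{-m_B\omega_1/M_K^2}\,\phi_\pm(\omega_1)}.\tag{17}
$$

The two signs are alternative sum rules for the same quantity. Both are real and of order $\Lambda^2/m_c^2\sim\Lambda/m_b$.

The normalization of $\Phi_\pm$ follows from the local matrix elements [16,17]. With $P_+=(1+\hat v)/2$ and any Dirac matrix $W$,

$$
\langle0|\bar dWh_v|\bar B\rangle=N\,{\rm Tr}[\gamma_5WP_+],
$$

$$
\langle0|\bar d\,G_{\mu\nu}Wh_v|\bar B\rangle=\frac N3{\rm Tr}\left\{\gamma_5WP_+\left[\lambda_H^2\sigma_{\mu\nu}-i(\lambda_H^2-\lambda_E^2)(v_\mu\gamma_\nu-v_\nu\gamma_\mu)\right]\right\}.\tag{18}
$$

We have $\sigma\cdot F=2iE\hat\varepsilon^*\hat{\bar n}$, and the square bracket contracted with $F^{\mu\nu}$ equals

$$
2iE\left[\lambda_H^2\hat\varepsilon^*\hat{\bar n}+(\lambda_H^2-\lambda_E^2)\hat\varepsilon^*\right].
$$

In the trace with $W_+$, one may replace $\hat{\bar n}$ by $2\hat v$ because $\hat n^2=0$, and then use $P_+\hat\varepsilon^*\hat v=-P_+\hat\varepsilon^*$. In the trace with $W_-$, the $\hat{\bar n}$ term vanishes.

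Setting $w_\pm=2iE\,{\rm Tr}[\gamma_5W_\pm P_+\hat\varepsilon^*]$, the local limit of (16) is therefore $\mp\frac N3(\lambda_H^2\pm\lambda_E^2)w_\pm$. The same algebra gives ${\cal N}_\pm=\mp2Nw_\pm$. Consequently

$$
\int d\omega_1d\omega_2\,\Phi_\pm=\frac{\lambda_H^2\pm\lambda_E^2}{6}.\tag{19}
$$

We can now identify the twist of the leading term. Along $n$, the fields $\bar d\hat n$, $\bar d\hat{\bar n}$, $G_{\bar n\perp}$ and $h_v$ have collinear twist 1, 2, 3 and 1, respectively. Along $\bar n$, they have twist 2, 1, 1 and 1. Setting $z_2=0$ or $z_1=0$ in (16) thus gives, in the notation of [17],

$$
\int d\omega_2\,\Phi_+=\tfrac12\int d\omega_2\,\tilde\phi_5,\qquad \int d\omega_1\,\Phi_+=\tfrac12\int d\omega_1\,\phi_4,
$$

$$
\int d\omega_2\,\Phi_-=-\tfrac12\int d\omega_2\,\phi_6,\qquad \int d\omega_1\,\Phi_-=-\tfrac12\int d\omega_1\,\phi_3.\tag{20}
$$

The first line was noted in [10].

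The sum rule of [7] uses the vector current, counts twist along the spectator ray, and drops twists five and six. **By (17) and (20), this removes the leading term.** The loss already occurs for $K=1$, where only one light ray is involved, so it is independent of the objection raised in [9]. Nor is the omitted function small: by (19) and (20), $\tilde\phi_5$ has the same normalization as $\phi_4$.

We also recover the structure of the dominant term of [2]. The mixed condensate used there amounts to $G_{\mu\nu}\to m_0^2\sigma_{\mu\nu}/12$, which is (18) with $\lambda_E^2=\lambda_H^2=m_0^2/4$. For the vector current, (19) then equals $m_0^2/12$. This matches the coefficient of that term, and (14) matches its property $L=\tilde L$.

## 4. Sum rule for gluons emitted into the $K^*$

For $x>0$ we keep the $K^*$ on shell and interpolate the $B$ meson. With $P=p+q$, contracting the $b$ fields gives

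$$
\Pi=i\int d^4y\,e^{-iPy}\langle K^*|T\{\bar s\,\Gamma P_Rb(0),\ \bar b\,i\gamma_5d(y)\}|0\rangle
=i\int du\,\frac{\langle\bar s\,\Gamma P_R(m_b-\hat p-u\hat q)\,d\rangle}{m_b^2-uP^2}.\tag{21}
$$

Here $\langle\dots\rangle$ denotes the density of $\langle K^*|\dots|0\rangle$ in the momentum fractions, and $m^2$ is neglected in the propagator. In the three-particle case, the quark, antiquark and gluon carry $\alpha_1=u-x$, $\alpha_2=1-u$ and $x$.

We need the following DAs of a transverse $K^*$ [18], with $G_{\beta p}=G_{\beta\nu}p^\nu$ and $\beta$ transverse:

$$
\begin{aligned}
\langle\bar s\,\sigma_{\beta p}\,d\rangle&=-if^\perp(pq)\,\eta^*_\beta\,\phi_\perp,\\
\langle\bar s\,\hat p\,G_{\beta p}\,d\rangle&=if^\parallel m\,(pq)^2\eta^*_\beta\,{\cal V},&
\langle\bar s\,\hat p\gamma_5\tilde G_{\beta p}\,d\rangle&=f^\parallel m\,(pq)^2\eta^*_\beta\,{\cal A},\\
\langle\bar s\,G_{\beta p}\,d\rangle&=-if^\perp m^2(pq)\,\eta^*_\beta\,S,&
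\langle\bar s\,i\gamma_5\tilde G_{\beta p}\,d\rangle&=-if^\perp m^2(pq)\,\eta^*_\beta\,\tilde S.
\end{aligned}\tag{22}
$$

The functions ${\cal V}=\Phi_3^\parallel$ and ${\cal A}=\tilde\Phi_3^\parallel$ have twist three, and $S,\tilde S$ have twist four.

Let $X=-2i(\eta^*\cdot\varepsilon^*)(pq)$. For $\Gamma=\sigma\cdot F$ and $\lambda=-1$, the twist-two numerator in (21) is $Xm_bf^\perp\phi_\perp$. The $B$-meson pole term is

$$
iX\,\frac{2T_1f_Bm_B^2}{m_b(m_B^2-P^2)},\tag{23}
$$

where $T_1=T_1(0)$ is the tensor form factor. Matching the two reproduces the twist-two term of the standard sum rule [19] and fixes our phases.

For the operator of reversed chirality, $P_L\gamma_5=-P_L$ changes the sign of (23). This cancels the factor $\lambda$ in (7), so both ratios in (9) have the prefactor ${\cal C}$.

For $\Gamma=F\cdot G=2G_{\varepsilon^*p}$, we use $F\cdot G=i\lambda F\cdot\tilde G$ in the terms containing $\gamma_5$. Then (22) gives

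$$
\begin{aligned}
m_b\langle\bar s\,F\cdot G\,P_R\,d\rangle&=X\,\frac{m_b}{2}f^\perp m^2\,(S+\lambda\tilde S),\\
-\langle\bar s\,F\cdot G\,\hat pP_L\,d\rangle&=X\,\frac{pq}{2}f^\parallel m\,({\cal V}-\lambda{\cal A}).
\end{aligned}\tag{24}
$$

The $\hat q$ term in (21) and the transverse-momentum corrections begin at twist five.

On the cut, $pq=m_b^2/2u$. After continuum subtraction at $s_B$ and Borel transformation, we arrive at

$$
\begin{aligned}
r^{c}_{L,R}={}&\frac{{\cal C}\,m_b}{2T_1f_Bm_B^2}\int_{m_b^2/s_B}^1\frac{du}{u}\,e^{(m_B^2-m_b^2/u)/M^2}\int_0^udx\,K(x\Delta)\\
&\times\left[\frac{m_b^2}{4u}f^\parallel m\,({\cal V}\pm{\cal A})+\frac{m_b}{2}f^\perp m^2\,(S\mp\tilde S)\right].
\end{aligned}\tag{25}
$$

The upper signs refer to $L$. The integration crosses the $c\bar c$ threshold and averages over an interval of order $m_B^2$, as in the hard-spectator term of [1]. The resulting phase is absent at every order in $1/m_c$.

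To find the heavy-quark limit, put

$$
m_B=m_b+\bar\Lambda,\qquad s_B=m_b^2+2m_b\omega_c,\qquad M^2=2m_b\omega_M,\qquad \alpha_2=2\omega/m_b.
$$

At the end point, ${\cal V}$ and ${\cal A}$ vanish linearly in $\alpha_2$, whereas $S$ and $\tilde S$ remain finite. Eq. (25) becomes

$$
\begin{aligned}
r^{c}_{L,R}\to{}&\frac{{\cal C}}{2T_1f_Bm_b}\int_0^{\omega_c}\!d\omega\,e^{(\bar\Lambda-\omega)/\omega_M}\int_0^1\!dx\,K(xm_b^2)\\
&\times\left[\omega f^\parallel m\,\frac{\partial({\cal V}\pm{\cal A})}{\partial\alpha_2}+f^\perp m^2(S\mp\tilde S)\right]_{\alpha_2=0}.
\end{aligned}\tag{26}
$$

Twists three and four thus contribute at the same power. Twist five has one factor $m_b$ fewer than twist four and no further end-point enhancement, so it is suppressed.

Since $T_1f_B\sim\Lambda^3/m_b^2$ and ${\cal C}K\sim1/(xm_b^2)$, both $r_L^c$ and $r_R^c$ are of order $\Lambda/m_b$. The $x$ integral converges, even for $m_c\to0$, because all four DAs vanish as $x^2$.

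This realizes the scaling proposed in [11]. The extra factor of $\alpha_s$ or $\Lambda/m_b$ assigned to collinear gluons in [12] does not appear in the sum rule, where the spectator is captured by the same soft overlap as in $T_1$. The twist-three zero for the $K^*$ in [8] was obtained from the chiral-odd DA, which describes a longitudinal meson. That argument does not cover ${\cal V}$ and ${\cal A}$.

## 5. Numerical estimates

To allow a direct comparison with [2], we take $C_2=1.14$, $C_7=-0.30$, $m_b=4.8$ GeV, $m_c=1.3$ GeV and the lowest-order sum-rule value $f_B=0.14$ GeV. With $m_B=5.28$ GeV and $m=0.892$ GeV, this gives ${\cal C}=0.25\ {\rm GeV}^{-2}$ and $\tau_B\equiv\Delta/4m_c^2=4.0$.

For the soft term we use

$$
\Phi_\pm=\frac{\lambda_H^2\pm\lambda_E^2}{6}\,\phi_\pm(\omega_1)\,\frac{\omega_2^2}{2\omega_0^3}e^{-\omega_2/\omega_0}.\tag{27}
$$

This model satisfies (19) and, through (20), matches the exponential models of $\phi_3$ and $\phi_4$ [17]. The parameters $s_K$ and $M_K$ then cancel in (17):

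$$
r_L^s={\cal C}\,\frac{\lambda_H^2\pm\lambda_E^2}{6}\,\bar K,\qquad \bar K=\frac12\int_0^\infty dy\,y^2e^{-y}K(-2E\omega_0y).\tag{28}
$$

We adopt the inputs of [7]: $\omega_0=0.46$ GeV, $\lambda_E^2=0.03(2)\ {\rm GeV}^2$ and $\lambda_H^2=0.06(3)\ {\rm GeV}^2$. The Gauss–Laguerre rule with nodes $y=2,6$ gives $\bar K\simeq\frac34(0.74)+\frac14(0.50)=0.68$. Hence

$$
r_L^s=(0.26\pm0.10)\%\ \ \text{(vector current)},\qquad (0.09\pm0.10)\%\ \ \text{(tensor current)}.\tag{29}
$$

With the same current and inputs, the result of [7] corresponds to $|r|\sim10^{-4}$. The leading term is about an order of magnitude larger. We treat the difference between the two currents as a duality and model uncertainty, and use $r_L^s=(0.17\pm0.13)\%$.

For the collinear term we take the conformal expansions [18]

$$
\begin{aligned}
{\cal V}&=360\alpha_1\alpha_2x^2\left[\kappa_3+\omega_3(\alpha_1-\alpha_2)+\tfrac12\lambda_3(7x-3)\right],& S&=30\zeta_4^\perp x^2(1-x),\\
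{\cal A}&=360\alpha_1\alpha_2x^2\left[\zeta_3+\tilde\lambda_3(\alpha_1-\alpha_2)+\tfrac12\tilde\omega_3(7x-3)\right],& \tilde S&=30\tilde\zeta_4^\perp x^2(1-x).
\end{aligned}\tag{30}
$$

The $x$ integrals are then elementary. Set $T=u\tau_B=\sin^2\theta$, with $\theta=\pi/2+i\,{\rm arccosh}\sqrt T$ for $T>1$. Integration by parts gives

$$
I_n(u)\equiv\int_0^udx\,x^nK(x\Delta)=\frac{3}{\tau_B^{\,n+1}}\left[\frac{T^{n-1}\theta^2-2B_{n-1}}{n-1}-\frac{T^n}{n}\right],\tag{31}
$$

where $B_j=\int_0^\theta d\vartheta\,\vartheta\sin^{2j}\vartheta$ obeys

$$
B_0=\frac{\theta^2}2,\qquad B_j=\frac{2j-1}{2j}B_{j-1}+\frac{T^j}{4j^2}-\frac{T^{j-1}\theta\sin\theta\cos\theta}{2j}.
$$

We choose $s_B=36\ {\rm GeV}^2$, $M^2=8\ {\rm GeV}^2$, $f^\parallel=0.22$ GeV, $f^\perp=0.16$ GeV and $T_1=0.28$ [20]. The remaining integrand is smooth in $u$, and we apply the three-point Gauss rule:

| $u$ | weight | $I_2$ | $I_3$ | $I_4$ |
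|---|---|---|---|---|
| 0.6806 | 0.10 | $0.0069+0.1960i$ | $-0.0080+0.0986i$ | $-0.0082+0.0521i$ |
| 0.8200 | 0.16 | $-0.0414+0.2900i$ | $-0.0445+0.1693i$ | $-0.0358+0.1054i$ |
| 0.9594 | 0.10 | $-0.1106+0.3925i$ | $-0.1064+0.2605i$ | $-0.0912+0.1869i$ |

The result is linear in the DA parameters and can be updated directly when they improve:

$$
\begin{aligned}
r^c_{L,R}={}&(0.19+1.08i)(\kappa_3\pm\zeta_3)+(0.10+0.15i)(\omega_3\pm\tilde\lambda_3)\\
&+(-0.30+0.21i)(\lambda_3\pm\tilde\omega_3)+0.26i\,(\zeta_4^\perp\mp\tilde\zeta_4^\perp).
\end{aligned}\tag{32}
$$

At $\mu=2$ GeV we use [18]

$$
\begin{gathered}
\zeta_3=0.015(6),\qquad\tilde\lambda_3=0.017(8),\qquad\tilde\omega_3=-0.03(2),\qquad\tilde\zeta_4^\perp=-0.04(2),\\
\kappa_3=-0.001(2),\qquad\omega_3=0.06(3),\qquad\lambda_3=-0.004(2),\qquad\zeta_4^\perp=-0.01(2).
\end{gathered}
$$

These values yield

$$
r_L^c=(2.07+2.74i)\%,\qquad r_R^c=-(0.68+1.85i)\%.\tag{33}
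$$

Added in quadrature, the DA errors are $0.7\%$ on each real part and $1.2\%$ on each imaginary part.

The moduli in (33) are $3.4\%$ and $2.0\%$, and the phases are $53^\circ$ and $-110^\circ$. For comparison, the numbers quoted in [5] for $B_s\to\phi\gamma$ correspond to $3.4\%$ and $1.3\%$, with 70% errors, and to phases of $75^\circ$ and $-74^\circ$.

We assign a further 30% uncertainty to the normalization of (25) and add the soft term. The final estimates are

$$
r_L=\left[2.2\pm0.9+i\,(2.7\pm1.4)\right]\%,\qquad r_R=-\left[0.7\pm0.7+i\,(1.9\pm1.3)\right]\%.\tag{34}
$$

The rate increases by $2\,{\rm Re}\,r_L\simeq(4\pm2)\%$. The mixing-induced CP asymmetry shifts by $-2\sin2\beta\,{\rm Re}\,r_R\simeq0.01\pm0.01$. The right-handed amplitude is comparable in modulus to the short-distance term $m_s/m_b$, but its phase reduces its effect on this asymmetry.

## 6. Conclusion

Eqs. (14), (17) and (25) give the long-distance charm loop in $B\to K^*\gamma$ at its leading power and at lowest order in $\alpha_s$, with the full dependence on $m_c$. The soft-gluon part is left-handed, and its leading term is absent from a sum rule truncated at twist four. The collinear-gluon part is about ten times larger, populates both helicities and is complex.

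The total is a few percent. Its size is close to the original estimate [2], but it comes mainly from a region where the local expansion used there diverges. The much smaller values in [7,8] should not be used as estimates of the full long-distance effect, either here or near the photon pole of $B\to K^*\ell^+\ell^-$.

The errors in (34) do not include $O(\alpha_s)$ corrections, the related scheme dependence of $m_c$, or higher conformal waves of the $K^*$. The last deserve particular attention, since the first non-asymptotic waves already supply most of ${\rm Re}\,r_L$. Longitudinal virtual photons require the second term of (8) and have not been treated.
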